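\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^n}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\UU}{\mathbb{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}

\title{Sharp Localization of Hyperbolic Mass via Horospheres}
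\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how large a disc in a coordinate horosphere must be in order to compute the mass of an asymptotically hyperbolic $n$-manifold with falloff rate $q>\frac n2$. Above an explicit critical radius, the mass is a weighted integral of the mean curvature. At the critical radius no formula can exist, since there are metrics of constant scalar curvature and positive mass that are exactly hyperbolic near all these discs. As an application, we characterize the compact subsets of conformal infinity that can carry the mass. They are the sets of positive $(q-1)$-dimensional Hausdorff measure if $q>n-2$, and all nonempty sets if $q\le n-2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Wang \cite{W} and Chru\'sciel--Herzlich \cite{CH} defined the mass of an asymptotically hyperbolic manifold by integrals over the whole of its infinity. Jang and Miao \cite{JM} found that the mass is already determined by the mean curvature of large discs in coordinate horospheres, so that certain regions near infinity are irrelevant to it. Here we find exactly how large the discs have to be, and exactly which parts of conformal infinity may be ignored.

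Throughout, $n\ge3$. We view $(\HH,b)$ as the hyperboloid $\{(z,t): t=\sqrt{1+r^2}\}$ in $\RR^{n,1}$, where $r=|z|$, and we write $o$ for the point $r=0$. In the half-space coordinates $y=(t-z_1)^{-1}$, $x=y\,(z_2,\dots,z_n)$,
\[
b=\frac{|dx|^2+dy^2}{y^2},\qquad t=\frac{1+|x|^2+y^2}{2y},
\]
and conformal infinity is $\Sph^{n-1}=\RR^{n-1}\cup\{\infty\}$.

A smooth, connected, complete manifold $(M^n,g)$ without boundary is \emph{asymptotically hyperbolic with falloff rate} $q>\frac n2$ if a chart $\Phi$ identifies the complement of a compact set with the complement of a ball in $\HH$, in such a way that $h=\Phi_*g-b$ satisfies
\[
|h|_b+|\nabla h|_b+|\nabla^2h|_b=O(t^{-q}),\qquad t\,\bigl(R_g+n(n-1)\bigr)\in L^1 .
\]
Here $\nabla$ is the connection of $b$. For a function $W$ put
\[
\UU(W)=W(\Div_bh-d\tr_bh)+(\tr_bh)\,dW-h(\nabla W,\cdot).
\]
The mass is the linear form
\[
H_\Phi(v)=\lim_{r\to\infty}\int_{S_r}\UU(v)(\nu_0)\,dA_b
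\]
on the space $\cS=\operatorname{span}\{t,z_1,\dots,z_n\}$ of static potentials, where $\nu_0$ is the outward unit normal of the coordinate sphere $S_r$. Its components are $p_0=H_\Phi(t)$ and $p_i=H_\Phi(z_i)$. A change of chart alters them by a Lorentz transformation \cite{CH}. They vanish if $q>n$, so we always assume
\[
\tfrac n2<q\le n .
\]

A linear form on $\cS$ is \emph{future timelike} if it is positive on every positive static potential. We use the positive mass theorem in the same form as \cite{JM}: \emph{if $R_g\ge-n(n-1)$, then either $H_\Phi$ is future timelike or $(M,g)$ is isometric to $\HH$.} See \cite{W,CH} for spin manifolds and \cite{CD2,HJM,HKLZ} for the general case. The nonspin proofs also require weighted H\"older bounds on $h$ and on $R_g+n(n-1)$, as in \cite[Section 3.1]{HKLZ}. When $M$ is not spin, these bounds are understood in our rigidity statements. They are not needed for our mass formulas.

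Let $\cH_L$ be the horosphere $\{y=e^{-L}\}$. Let $H_g$ and $H_b=n-1$ be its mean curvatures with respect to the normals that point toward $\{y=0\}$. Given a positive function $\sigma(L)$, set
\[
V=t-z_1=\frac1y,\qquad \Sigma_L=\{y=e^{-L},\ |x|<\sigma(L)\}.
\]
Jang and Miao \cite[Theorems 1.1 and 1.3]{JM} proved that
\begin{equation}\label{eq:JM}
p_0-p_1=2\int_{\Sigma_L}V(H_b-H_g)\,dA_g+o(1)\qquad\text{as }L\to\infty,
\end{equation}
both with $\cH_L$ in place of $\Sigma_L$ and under the condition
\begin{equation}\label{eq:JMcond}
\sigma(L)^{n-2-2q}\int_0^Le^{(n-1-q)s}\,ds\longrightarrow0 .
\end{equation}

We show that the true critical radius is
\[
\sigma_q(L)=\Bigl(\int_0^Le^{(n-2-q)s}\,ds\Bigr)^{\frac1{2q+3-n}}
\asymp
\begin{cases}
1&\text{if }q>n-2,\\
L^{1/(n-1)}&\text{if }q=n-2,\\
\exp\bigl(\frac{n-2-q}{2q+3-n}L\bigr)&\text{if }q<n-2.
\end{cases}
\]
Fix a smooth function $\chi:\RR^{n-1}\to[0,1]$ that has compact support in the open unit ball and equals $1$ near the origin.

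\begin{theorem}\label{thm:disc}
Let $n\ge3$ and $\frac n2<q\le n$.
\begin{enumerate}
\item[(a)] If $\sigma(L)/\sigma_q(L)\to\infty$, then every asymptotically hyperbolic manifold with falloff rate $q$ satisfies
\begin{equation}\label{eq:main}
p_0-p_1=2\int_{\Sigma_L}\chi\Bigl(\frac{x}{\sigma(L)}\Bigr)V(H_b-H_g)\,dA_g+o(1)\qquad\text{as }L\to\infty .
\end{equation}
\item[(b)] For every $C_0>0$ there is an asymptotically hyperbolic metric $g$ on $\HH$ with falloff rate $q$, with $R_g\equiv-n(n-1)$ and with future timelike mass, such that $g=b$ near $\{y=e^{-L},\ |x|\le C_0\sigma_q(L)\}$ for all large $L$.
\end{enumerate}
In particular, \eqref{eq:main} holds for all manifolds with falloff rate $q$ if and only if $\sigma/\sigma_q\to\infty$.
\end{theorem}

By (b), no other weight and no other local integrand can recover the mass from discs of radius $O(\sigma_q)$. We also obtain the optimal form of the rigidity statement \cite[Corollary 1.7]{JM}.

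\begin{corollary}\label{cor:disc}
Suppose that $\limsup_{L\to\infty}\sigma(L)/\sigma_q(L)=\infty$. Let $(M,g)$ be asymptotically hyperbolic with falloff rate $q$ and $R_g\ge-n(n-1)$. If $H_g\ge n-1$ on $\Sigma_L$ for all large $L$, then $(M,g)$ is isometric to $\HH$. This statement is false whenever $\limsup\sigma/\sigma_q<\infty$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:disc}(a) along a sequence on which $\sigma/\sigma_q\to\infty$. It gives $H_\Phi(V)\le0$, so the mass is not future timelike. The last assertion is Theorem \ref{thm:disc}(b).
\end{proof}

When $q>n-2$, much more than the base point of the horospheres can be left out. We write $\mathscr H^d$ for Hausdorff measure on $\Sph^{n-1}$.

\begin{theorem}\label{thm:avoid}
Let $q>n-2$, and let $E\subset\Sph^{n-1}$ be compact with $\mathscr H^{q-1}(E)=0$. There are functions $\phi_j\in C_c^\infty(\RR^{n-1}\setminus E)$ with $0\le\phi_j\le1$ such that every asymptotically hyperbolic manifold with falloff rate $q$ satisfies
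\[
p_0-p_1=\lim_{j\to\infty}\,\lim_{L\to\infty}\,2\int_{\cH_L}\phi_j(x)\,V(H_b-H_g)\,dA_g .
\]
\end{theorem}

We say that a property holds \emph{near} $\omega\in\Sph^{n-1}$ if it holds at all points of $\HH$ in some neighborhood of $\omega$ in the closed ball model. The next result classifies the sets at infinity that cannot carry mass.

\begin{theorem}\label{thm:removable}
Let $n\ge3$ and $\frac n2<q\le n$. For a compact set $E\subset\Sph^{n-1}$ the following are equivalent.
\begin{enumerate}
\item[(i)] Either $E$ is empty, or $q>n-2$ and $\mathscr H^{q-1}(E)=0$.
\item[(ii)] Every asymptotically hyperbolic manifold with falloff rate $q$ and $R_g\ge-n(n-1)$ that satisfies $\Ric_g=-(n-1)g$ near each point of $\Sph^{n-1}\setminus E$ is isometric to $\HH$.
\item[(iii)] Every asymptotically hyperbolic metric on $\HH$ with falloff rate $q$ and $R_g\equiv-n(n-1)$ that equals $b$ near each point of $\Sph^{n-1}\setminus E$ is isometric to $\HH$.
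\end{enumerate}
\end{theorem}

Thus, for $n\ge5$, there are metrics of constant scalar curvature and positive mass that are exactly hyperbolic near every point at infinity but one. For $n=3,4$ there are none. We now compare these results with earlier work.

\begin{remark}
In \cite[Corollary 3.3]{JM}, the radius that works for all $q$ is $e^{(n-2)L/4}$. In \eqref{eq:main}, any radius tending to infinity works when $n=3,4$. When $n\ge5$ one can take $e^{(n-4)L/6}$, and no smaller exponent works for all $q$. The smooth weight $\chi$ is needed for this gain; see Remark \ref{rmk:sharp}. Other continuations of \cite{JM} treat polyhedra \cite{Ch} and horospherical boundaries \cite{Ch2}; for the latter see also \cite{AdL}.
\end{remark}

\begin{remark}
A sufficient condition for a region not to affect the mass is given in \cite[Proposition 1.8]{JM}. For a tubular neighborhood of the cone over a compact set $E\subset\RR^{n-1}$, it says that the $(q-1)$-dimensional Minkowski content of $E$ is zero. Theorems \ref{thm:avoid} and \ref{thm:removable} involve Hausdorff measure instead, and they do not restrict how the region approaches $E$. The idea of inserting nonstatic functions in the mass integral appears in work of Gicquaud and Sakovich \cite{GS}. The inner limit in Theorem \ref{thm:avoid} is a horospherical counterpart of their mass aspect. Our cutoff functions are of the kind used for removable singularities of linear equations \cite{HP}.
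\end{remark}

\begin{remark}
Following Carlotto and Schoen \cite{CS}, Chru\'sciel and Delay \cite{CD1} localized metrics of constant negative scalar curvature in regions whose trace at infinity has nonempty interior. Our examples need only a Cantor set or a point. We use solution operators with prescribed support, as Mao--Tao \cite{MT} and Mao--Oh--Tao \cite{MOT} did in Euclidean space. Operators of this type for hyperbolic gluing are constructed in \cite{CCN,Mar}. We also take from \cite{MOT} the idea of producing prescribed charges by several small bumps.
\end{remark}

Section \ref{sec:prelim} collects the identities that we need. Section \ref{sec:formula} proves the mass formulas, and Section \ref{sec:examples} constructs the examples. In an appendix we give a necessary and sufficient condition for rigidity outside an arbitrary star-shaped region, up to bounded thickening. We do not have such a criterion for regions that are not star-shaped.

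\section{Preliminaries}\label{sec:prelim}

Norms, traces and integrals refer to $b$ unless stated otherwise. The symbol $\partial$ denotes coordinate derivatives, which are measured in the Euclidean norm. We write $B(P)$ for the closed unit ball about $P\in\HH$. Recall that $t(P)=\cosh d(o,P)$.

If $f$ is a function or measure against which $t$ is integrable, or a compactly supported distribution, then $[f]$ denotes the linear form $v\mapsto\int vf$ on $\cS$. The future timelike forms are exactly the positive multiples of the evaluations $v\mapsto v(P)$, $P\in\HH$.

\subsection{The static operator}
The space $\cS$ is the kernel of
\[
DW=\nabla^2W-Wb .
\]
We use three expressions for this operator.

\begin{enumerate}
\item Along a unit speed geodesic $\gamma$ we have $DW(\gamma',\gamma')=(W\circ\gamma)''-W\circ\gamma$. Hence $|\nabla v|\le v$ for positive $v\in\cS$, and every $v\in\cS$ satisfies
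\begin{equation}\label{eq:growth}
|v(P')|\le e^{d(P,P')}\bigl(|v(P)|+|\nabla v(P)|\bigr).
\end{equation}
\item In the half-space model, let $\delta$ be the Euclidean metric. Then
\[
\nabla^2W=\partial^2W+y^{-1}(dy\otimes dW+dW\otimes dy-W_y\,\delta).
\]
For $W=\Psi/y$ this gives
\begin{equation}\label{eq:half}
DW=\frac Yy,\qquad |DW|=y\,|Y|_\delta,\qquad\text{where }Y=\partial^2\Psi-\frac{\Psi_y}{y}\,\delta .
\end{equation}
The static potentials correspond to $\Psi\in\operatorname{span}\{1,x_i,|x|^2+y^2\}$.
\item In the Klein coordinates $\xi=z/t$, geodesics are straight segments, and $t^2\xi'$ is constant along each unit speed geodesic. Since $(tw)''-tw=t^{-1}(t^2w')'$, we get
\begin{equation}\label{eq:klein}
D(tw)=t\,\partial_\xi^2w .
\end{equation}
\end{enumerate}

\subsection{The mass $1$-form on a horosphere}
Write
\[
\cR_g:=R_g+n(n-1)=\cL h+\cQ(h),\qquad \cL h=\Div\Div h-\Delta\tr h+(n-1)\tr h .
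\]
The remainder $\cQ(h)$ is a smooth function of $(h,\nabla h,\nabla^2h)$ that vanishes to second order at zero. So $\cQ(h)=O(t^{-2q})$. As $2q>n$, the function $t^{1-2q}$ is integrable, and therefore so is $t\cL h$. For any function $W$, differentiation gives
\begin{equation}\label{eq:div}
\Div\UU(W)=W\cL h-\langle DW,\,h-(\tr h)b\rangle .
\end{equation}
In particular, $H_\Phi=[\cL h]$ when $h$ is defined on all of $\HH$.

On $\cH_L$ we take $\nu_0=-y\partial_y$, so that the second fundamental form equals the induced metric. Let $X$ be the tangent field dual to $h(\nu_0,\cdot)$. The identity of \cite[Proposition 2.1]{JM} comes from the linearization of the mean curvature and holds for any function $W$. Here it reads
\begin{equation}\label{eq:meancurv}
\UU(W)(\nu_0)=2W(H_b-H_g)+(\nu_0W-W)\tr_{\cH_L}h-\Div_{\cH_L}(WX)+O(|W|t^{-2q}).
\end{equation}
For $W=\Psi/y$ we have $\nu_0W-W=-\Psi_y$. We also note that
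\begin{equation}\label{eq:quad}
\int_{\cH_L}Vt^{-2q}\,dA_b\le Ce^{(n-2q)L}\int_{\RR^{n-1}}(1+|x|^2)^{-2q}\,dx\le Ce^{(n-2q)L}.
\end{equation}

Finally, let $G=\Ric_g-\frac12R_gg-\frac{(n-1)(n-2)}2g$. This tensor is divergence free for $g$, has $g$-trace $-\frac{n-2}2\cR_g$, and is $O(t^{-q})$. It vanishes where $\Ric_g=-(n-1)g$. Herzlich \cite[Section 3]{He} proved that
\begin{equation}\label{eq:ricci}
\lim_{r\to\infty}\int_{S_r}G(\nabla v,\nu_g)\,dA_g=-\frac{n-2}2H_\Phi(v),\qquad v\in\cS .
\end{equation}

\section{Hyperbolic mass via truncated horospheres}\label{sec:formula}

The proof of \eqref{eq:JM} in \cite{JM} cuts off the domain of integration. We cut off the potential instead. By \eqref{eq:half}, the linear error then contains no horizontal first derivatives of the cutoff.

Let $\Psi\in C_c^\infty(\RR^{n-1}\times[0,\infty))$ take values in $[0,1]$. For $L\le\infty$ put
\[
N(\Psi)=|\partial^2\Psi|+|\partial\Psi|^2+\frac{|\Psi_y|}y,\qquad
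\cE_L(\Psi)=\int_{\{y>e^{-L}\}}t^{-q}\,y^{1-n}N(\Psi)\,dx\,dy .
\]

\begin{proposition}\label{prop:cutoff}
Let $(M,g)$ be asymptotically hyperbolic with falloff rate $q$. There are a constant $C$ and a function $\varepsilon(r_0)$, tending to zero as $r_0\to\infty$, with the following property. Suppose that $r_0$ is large, that $\{r\le r_0\}\subset\{y>e^{-L}\}$, and that $\Psi=1$ near $\{r\le r_0\}$.
\begin{enumerate}
\item[(a)] If $\Psi_y=0$ on $\cH_L$, then
\[
\Bigl|p_0-p_1-2\int_{\cH_L}\Psi V(H_b-H_g)\,dA_g\Bigr|\le\varepsilon(r_0)+C\cE_L(\Psi)+Ce^{(n-2q)L}.
\]
\item[(b)] If $G=0$ on $\cH_L\cap\supp\Psi$, then $|p_0-p_1|\le\varepsilon(r_0)+C\cE_L(\Psi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W=\Psi V$ and $\Omega=\{y>e^{-L},\ r>r_0\}$. Then $|W|\le V\le2t$, and $|DW|\le CyN(\Psi)$ by \eqref{eq:half}. Integrating \eqref{eq:div} over $\Omega$ gives
\begin{equation}\label{eq:stokes}
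\int_{\cH_L}\UU(W)(\nu_0)-\int_{S_{r_0}}\UU(V)(\nu_0)=\int_\Omega\bigl(W\cL h-\langle DW,h-(\tr h)b\rangle\bigr).
\end{equation}
The integrand on the right is bounded by
\begin{equation}\label{eq:majorant}
C\bigl(t|\cR_g|+t^{1-2q}+t^{-q}yN(\Psi)\bigr).
\end{equation}
The integrals of the first two terms over $\{r>r_0\}$ tend to zero as $r_0\to\infty$. The third term contributes at most $C\cE_L(\Psi)$. The integral over $S_{r_0}$ tends to $p_0-p_1$.

On $\cH_L$ we use \eqref{eq:meancurv}. The trace term vanishes because $\Psi_y=0$, and the divergence integrates to zero because $\Psi$ has compact support. The remainder, and the error made in replacing $dA_b$ by $dA_g$, are controlled by \eqref{eq:quad}. This proves (a).

For (b), let $X=\nabla W$. Then $|X|\le V+|\partial\Psi|\le2V+yN(\Psi)$, and
\[
\tfrac12\operatorname{Lie}_Xg=Wg+DW+O\bigl(t^{-q}(|W|+|X|+|DW|)\bigr).
\]
It follows that $\Div_g(G(X,\cdot))=\frac12\langle G,\operatorname{Lie}_Xg\rangle_g$ is also bounded by \eqref{eq:majorant}. Integrate it over $\Omega$ with respect to $g$. There is no boundary term on $\cH_L$, so \eqref{eq:ricci} gives the claim.
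\end{proof}

From now on we write
\[
I(L)=\int_0^Le^{(n-2-q)s}\,ds,\qquad\beta=2q+3-n>3,
\]
so that $\sigma_q=I^{1/\beta}$. Fix a smooth function $\zeta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\begin{proof}[Proof of Theorem \ref{thm:disc}(a)]
Since $\sigma_q$ is increasing, $\sigma=\sigma(L)$ tends to infinity. Take $\Psi=\chi(x/\sigma)\zeta(y/\sigma)$. For large $L$, Proposition \ref{prop:cutoff}(a) applies with some $r_0=r_0(L)\to\infty$.

We have $N(\Psi)\le C\sigma^{-2}$. On the support of $N(\Psi)$ we have $|x|\le\sigma$, $y\le2\sigma$ and $|x|^2+y^2\ge c\sigma^2$, so that $t\ge c\sigma^2/(2y)$. Using $q\le n$ in the range $y\ge1$, we find
\[
\cE_L(\Psi)\le C\sigma^{-\beta}\int_{e^{-L}}^{2\sigma}y^{q+1-n}\,dy\le C\sigma^{-\beta}\bigl(I(L)+2\sigma^2\bigr)
=C\Bigl(\frac{\sigma_q}\sigma\Bigr)^\beta+2C\sigma^{2-\beta}.
\]
This tends to zero.
\end{proof}

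\begin{proof}[Proof of Theorem \ref{thm:avoid}]
Given $j$, cover $E\cap\{|x|\le2j\}$ by finitely many open Euclidean balls, with centers $c_i$ and radii $\rho_i$ for $i\ge1$, such that $\sum_{i\ge1}\rho_i^{q-1}<1/j$. Put $\rho_0=j$ and
\[
\zeta_0=1-\zeta\Bigl(\frac{|x|}j\Bigr)\zeta\Bigl(\frac yj\Bigr),\qquad
\zeta_i=\zeta\Bigl(\frac{|x-c_i|}{\rho_i}\Bigr)\zeta\Bigl(\frac y{\rho_i}\Bigr),
\]
\[
Z=\sum_{i\ge0}\zeta_i,\qquad\Psi_j=\zeta(2Z).
\]
The function $\Psi_j$ vanishes where $Z\ge1$, so it has compact support. For small $y$ it equals a function $\phi_j(x)$ that vanishes near $E$. Since $\max_{i\ge1}\rho_i\to0$, we have $\Psi_j=1$ near $\{r\le r_j\}$ for some $r_j\to\infty$.

Let $m=\sum_{i\ge0}\rho_i^{-2}\mathbf 1_{\supp\partial\zeta_i}$. Then $|\partial^2Z|+|Z_y|/y\le Cm$. Extended evenly in $y$, each $\zeta_i$ is a nonnegative function on $\RR^n$ with $|\partial^2\zeta_i|\le C\rho_i^{-2}$. Taylor's formula therefore gives $|\partial\zeta_i|^2\le C\rho_i^{-2}\zeta_i$, and the Cauchy--Schwarz inequality gives $|\partial Z|^2\le CZm$. As $\Psi_j$ vanishes where $Z\ge1$, we conclude that $N(\Psi_j)\le Cm$, with $C$ independent of the cover.

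Now $t\ge1/(2y)$ everywhere, and $t\ge j^2/(2y)$ on $\supp\partial\zeta_0$. Because $q>n-2$,
\begin{equation}\label{eq:cost}
\begin{aligned}
\cE_\infty(\Psi_j)&\le Cj^{-\beta}\int_0^{2j}y^{q+1-n}\,dy+C\sum_{i\ge1}\rho_i^{n-3}\int_0^{2\rho_i}y^{q+1-n}\,dy\\
&\le Cj^{-q-1}+C\sum_{i\ge1}\rho_i^{q-1}\le\frac Cj .
\end{aligned}
\end{equation}
For fixed large $j$, the majorant \eqref{eq:majorant} is thus integrable on $\{r>r_j\}$. By \eqref{eq:stokes} and \eqref{eq:meancurv}, the inner limit in the theorem exists. By Proposition \ref{prop:cutoff}(a), it differs from $p_0-p_1$ by at most $\varepsilon(r_j)+C/j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:removable}, (i)$\Rightarrow$(ii)$\Rightarrow$(iii)]
Assume (i), and let $(M,g)$ be as in (ii). If $E$ is empty, the mass vanishes by \eqref{eq:ricci}. Otherwise let $\Psi_j$ be as above. The set $\supp\phi_j$ is compact and disjoint from $E$, so $G=0$ on $\cH_L\cap\supp\Psi_j$ for large $L$. Proposition \ref{prop:cutoff}(b) and \eqref{eq:cost} give $H_\Phi(V)=0$. In both cases the positive mass theorem shows that $(M,g)$ is isometric to $\HH$. Statement (iii) is a special case of (ii).
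\end{proof}

\begin{remark}\label{rmk:sharp}
A radial nonincreasing $\chi$ is an average of indicator functions of discs. By Theorem \ref{thm:disc}(a) and the mean value theorem, the unweighted formula \eqref{eq:JM} then holds for some radii comparable to $\sigma(L)$, which depend on $g$.

For radii $\sigma\to\infty$ prescribed in advance and $q<n-1$, however, \eqref{eq:JM} does require \eqref{eq:JMcond}. Suppose that the quantity in \eqref{eq:JMcond} is bounded below along a rapidly increasing sequence $L_j$, and put $\sigma_j=\sigma(L_j)$. Choose $\psi\in C_c^\infty(\RR\times(\frac12,2))$ with $\partial_1\psi(0,1)=1$, and let
\[
u=\sum_j(e^{L_j}\sigma_j^2)^{-q}\,\psi\bigl(e^{L_j}(|x|-\sigma_j),\,e^{L_j}y\bigr).
\]
The pullback $g$ of $b$ by $(x,y)\mapsto(x,ye^{-u})$ has falloff rate $q$ and zero mass. It satisfies $H_b-H_g=\Delta_{\cH_L}u+O(t^{-2q})$. So at $L=L_j$ the integral in \eqref{eq:JM} equals $|\Sph^{n-2}|\,\sigma_j^{n-2-2q}e^{(n-1-q)L_j}+o(1)$, which does not tend to zero.
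\end{remark}

\section{Metrics with localized mass}\label{sec:examples}

A nonempty closed set $U\subset\HH$ is \emph{star-shaped} if it contains the segment $[o,P]$ for every $P\in U$. Its closed $\Lambda$-neighborhood is denoted by $U_\Lambda$. This is the union of the convex sets $[o,P]_\Lambda$, so it is again star-shaped. Fix $\alpha\in(0,1)$. The space $C^{\ell,\alpha}_a$ of functions or tensors has the norm
\[
\sup_P\,t(P)^a\|u\|_{C^{\ell,\alpha}(B(P))},
\]
and $C^0_a$ is defined in the same way.

\subsection{The linearized equation}
We use the Bogovski\u{\i} operator $\mathcal B$ associated with a Euclidean ball. By \cite[Section 3]{CM}, it is a pseudodifferential operator of order $-1$, and $\Div\mathcal Bu=u$ for compactly supported $u$ with integral zero. Moreover, $\mathcal Bu$ is supported in the union of the segments that join $\supp u$ to the closed ball.

\begin{lemma}\label{lem:local}
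For each $P\in\HH$ there are linear operators $\Pi_P$ and $T_P$, conjugate to $\Pi_o$ and $T_o$ by the translation along $[o,P]$, with the following properties.
\begin{enumerate}
\item[(a)] The function $\Pi_Pf$ is smooth, is supported in $B(P)$ and depends only on $[f]$. It satisfies $[\Pi_Pf]=[f]$.
\item[(b)] $T_P$ is a pseudodifferential operator of order $-2$ from compactly supported functions to symmetric $2$-tensors, and $\cL T_Pf=f-\Pi_Pf$.
\item[(c)] $T_Pf$ is supported in the union of the segments that join $\supp f\cup B(P)$ to $B(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $P=o$. Define $\Pi_o$ by choosing smooth functions supported in $B(o)$ that are dual to a basis of $\cS$. In Klein coordinates, write the volume element as $\varrho\,d\xi$. By \eqref{eq:div} and \eqref{eq:klein},
\[
t\varrho\,\cL h=\partial_i\partial_jS^{ij},\qquad S^{ij}=t\varrho\,\bigl(h-(\tr h)b\bigr)^{ij},
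\]
and the pointwise map $h\mapsto S$ is invertible.

The function $u=t\varrho\,(f-\Pi_of)$ is orthogonal to $1,\xi_1,\dots,\xi_n$ in $L^2(d\xi)$. Let $\mathcal B$ be associated with $B(o)$, and put $X=\mathcal Bu$. Then $\partial_iX^i=u$ and $\int X^i\,d\xi=-\int\xi_iu\,d\xi=0$. So the symmetric part $S$ of $(\mathcal BX^i)^j$ solves $\partial_i\partial_jS^{ij}=u$. Let $T_of$ be the corresponding tensor $h$. The set in (c) contains every segment from one of its points to $B(o)$, so both applications of $\mathcal B$ keep the support inside it.
\end{proof}

\begin{lemma}\label{lem:global}
There is a linear operator $\cT$, bounded from $C^0_{2q}$ to $C^0_{2q}$ and from $C^{\ell,\alpha}_{2q}$ to $C^{\ell+2,\alpha}_{2q}$ for all $\ell\ge0$, such that
\[
\cL\cT f=f-\Pi_of .
\]
If $U$ is star-shaped, $\Lambda\ge2$ and $\supp f\subset U_\Lambda$, then $\supp\cT f\subset U_\Lambda$.
\end{lemma}

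\begin{proof}
Choose a partition of unity $\{\eta_P\}$, indexed by a uniformly discrete set of points, with $\supp\eta_P\subset B(P)$ and uniform bounds on all derivatives. For each $P$, let $P=P_0,P_1,\dots,P_N=o$, with $N=N(P)\ge1$, be points of $[P,o]$ at successive distances $3$. The last step may be shorter. Put
\[
f_{P,0}=\eta_Pf,\qquad f_{P,j}=\Pi_{P_j}f_{P,j-1},\qquad
\cT f=\sum_P\sum_{j=1}^{N(P)}T_{P_j}f_{P,j-1}.
\]
Under $\cL$ the inner sum telescopes to $\eta_Pf-\Pi_o(\eta_Pf)$. This gives the equation once the series is known to converge.

The term with index $(P,j)$ is supported within distance $4$ of $P_j$. We have $[f_{P,j}]=[\eta_Pf]$ for all $j$. So by \eqref{eq:growth}, the unweighted norm of this term is at most $Ce^{d(P,P_j)}t(P)^{-2q}\|f\|$, in either of the two cases of the statement. Fix a point $P'$ and consider the terms whose support meets $B(P')$. Each $P$ contributes boundedly many of them. For such a $P$, the segment $[o,P]$ passes within distance $5$ of $P'$, so $t(P)\ge ce^{d(P,P')}t(P')$. The sum of the norms of these terms is thus at most
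\[
C\,t(P')^{-2q}\|f\|\sum_Pe^{(1-2q)d(P,P')}\le C\,t(P')^{-2q}\|f\|,
\]
because $2q-1>n-1$.

To check the support, let $P''\in\supp(\eta_Pf)$, and choose a segment $\gamma\subset U$ starting at $o$ with $P''\in\gamma_\Lambda$. The function $w=\sinh d(\cdot,\gamma)$ is a supremum of static potentials, since $\gamma$ is an intersection of half-spaces. Hence $w''\ge w$ along geodesics in the weak sense. As $w(o)=0$, comparison with $\sinh$ on $[o,P]$ gives
\[
w(P_j)\le e^{-3}w(P)\le e^{-3}\sinh(\Lambda+1)\le\sinh(\Lambda-1),\qquad j\ge1 .
\]
So the convex set $\gamma_\Lambda\subset U_\Lambda$ contains $P''$ and all the balls $B(P_j)$ with $j\ge1$. The claim follows from Lemma \ref{lem:local}(c).
\end{proof}

\subsection{The nonlinear equation}
Let $\cQ_2$ be the quadratic part of $\cQ$. The next lemma rests on the second variation formula of Fischer and Marsden \cite{FM}.

\begin{lemma}\label{lem:seed}
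There is a smooth compactly supported symmetric tensor $e$ such that $\cL e=0$ and $-[\cQ_2(e)]$ is future timelike.
\end{lemma}

\begin{proof}
On $\RR^n$ consider the vectors of differential operators
\[
a=(\partial_2,-\partial_1,0,\dots,0),\qquad c=(\partial_1\partial_3,\ \partial_2\partial_3,\ -\partial_1^2-\partial_2^2,\ 0,\dots,0).
\]
They satisfy $a\cdot\partial=c\cdot\partial=a\cdot c=0$. So for any nonzero test function $\varphi$, the tensor $(a_ic_j+a_jc_i)\varphi$ is nonzero, trace free and divergence free for $\delta$. By conformal covariance, $e_{ij}=y^{n-2}(a_ic_j+a_jc_i)\varphi$ has the same properties for $b$. Hence $\cL e=0$ and
\[
\cQ_2(e)=\langle e,\Delta e\rangle+\tfrac34|\nabla e|^2-\tfrac12\nabla_ke_{ij}\nabla^ie^{jk}+O(|e|^2).
\]
Let $v\in\cS$ be positive. Integrating by parts and using $|\nabla v|\le v$, we get
\[
\int v\,\cQ_2(e)\le-\frac14\int v|\nabla e|^2+C\int v\bigl(|e|^2+|e||\nabla e|\bigr).
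\]
Choose $\varphi$ supported in a small ball about $o$. On this ball $v/v(o)$ is uniformly close to $1$. By the Poincar\'e inequality, the right side is then negative for every positive $v$.
\end{proof}

\begin{definition}\label{def:flux}
A \emph{$q$-flux} is a Radon measure $\kappa$ on $\HH$, with values in symmetric $2$-tensors, such that $|\kappa|(B(P))\le Ct(P)^{-q}$ for all $P$ and
\begin{equation}\label{eq:flux}
\int\langle DW,d\kappa\rangle=\mu_0(W)+\int W\,d\mu_1\qquad\text{for all }W\in C_c^\infty(\HH).
\end{equation}
Here $\mu_0$ is a compactly supported distribution with $[\mu_0]$ future timelike, and $\mu_1$ is a nonnegative measure with $\int t\,d\mu_1<\infty$.
\end{definition}

\begin{proposition}\label{prop:nonlinear}
Suppose that a star-shaped set $U$ contains the support of a $q$-flux. Then there is a smooth asymptotically hyperbolic metric $g$ on $\HH$ with falloff rate $q$, future timelike mass and $R_g\ge-n(n-1)$, such that $g=b$ outside the union of $U_2$ and a compact set. If $\mu_1=0$, then $R_g\equiv-n(n-1)$.
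\end{proposition}

\begin{proof}
\emph{Step 1: a smooth linear solution.}
Let $K(P,P')\ge0$ be a smooth kernel that depends only on $d(P,P')$ and vanishes when this distance is at least $1$. The mean of $v\in\cS$ over the sphere of radius $s$ about $P$ is $v(P)\cosh s$. So we can normalize $K$ to satisfy $\int K(P,\cdot)\,v=v(P)$ for all $v\in\cS$. Applying $D$ in the variable $P$, we see that each component $f$ of $D_PK(P,\cdot)$ has $[f]=0$. Define
\[
k=\int T_P\bigl\langle D_PK(P,\cdot),\,d\kappa(P)\bigr\rangle .
\]
By Lemma \ref{lem:local}, $k$ is supported in $U_1$ and lies in $C^{\ell,\alpha}_q$ for every $\ell$. By \eqref{eq:flux},
\[
\cL k=f_0+f_1,\qquad f_0=K*\mu_0,\quad f_1=K*\mu_1 .
\]
Here $f_0\in C_c^\infty$, $f_1\ge0$, $tf_1\in L^1$ and $[f_i]=[\mu_i]$.

\emph{Step 2: bumps.}
The form $[f_0]$ is a positive multiple of evaluation at some point. Take a large regular simplex centered at that point. The evaluations at its $n+1$ vertices form a basis of $\cS^*$, and their sum is a positive multiple of $[f_0]$. We move the tensor of Lemma \ref{lem:seed} by isometries and multiply it by constants. This gives tensors $e_0,\dots,e_n$ with $\cL e_i=0$, such that the forms $-[\cQ_2(e_i)]$ are multiples of these evaluations and have sum $[f_0]$. Their supports are disjoint if the simplex is large.

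Enlarge $U$ by a closed ball about $o$ that contains the supports of $f_0$ and of all the $e_i$. This changes $U_2$ only within a compact set.

\emph{Step 3: the metric.}
Let $\mathcal X$ be the Banach space of symmetric tensors in $C^{3,\alpha}_{2q}$ supported in $U_2$. For $s\in\RR$, $\lambda\in\RR^{n+1}$ and $u\in\mathcal X$, put
\[
h=s\sum_i\lambda_ie_i+s^2(k+u),\qquad F(s,\lambda,u)=s^{-2}\cQ(h).
\]
Since $\cQ$ vanishes to second order, $F$ extends across $s=0$ as a smooth map into $C^{1,\alpha}_{2q}$. Its values are supported in $U_2$, and $F(0,\lambda,u)=\sum\lambda_i^2\cQ_2(e_i)$. Consider the following system, with values in $\mathcal X\times\cS^*$:
\begin{equation}\label{eq:system}
u+\cT(f_0+F)=0,\qquad[f_0+F]=0 .
\end{equation}
At $s=0$ it has the solution $\lambda=(1,\dots,1)$, $u=-\cT(f_0+\sum\cQ_2(e_i))$. Its derivative in $(u,\lambda)$ at this solution is triangular. The diagonal blocks are the identity and the map $\dot\lambda\mapsto2\sum\dot\lambda_i[\cQ_2(e_i)]$, which is invertible. By the implicit function theorem, \eqref{eq:system} has a nearby solution for small $s>0$.

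For this solution $\Pi_o(f_0+F)=0$, so $\cL u=-f_0-F$ and $\cL h=s^2(f_1-F)$. Thus $g=b+h$ is a complete metric with
\[
\cR_g=s^2f_1,\qquad H_\Phi=[\cL h]=s^2\bigl([\mu_0]+[\mu_1]\bigr).
\]
This proves all the assertions except smoothness.

\emph{Step 4: smoothness.}
We use the parameter trick of Angenent \cite{An}. Fix a solution with $s$ so small that $\cT\circ\partial_uF$, which is $O(s)$, has norm less than $1$ on the whole of $C^{2,\alpha}_{2q}$. Let $\varphi_\tau$, for $\tau$ near $0\in\RR^n$, be a smooth family of diffeomorphisms with $\varphi_0=\mathrm{id}$. We take them to be the identity outside a compact set, and to be the coordinate translations by $\tau$ near a given point. Then $u_\tau=\varphi_\tau^*u$ solves
\[
u_\tau+\cT_\tau\bigl(\varphi_\tau^*f_0+F_\tau(u_\tau)\bigr)=0 .
\]
Here $\cT_\tau$ is the conjugate of $\cT$ by $\varphi_\tau^*$, and $F_\tau$ is formed from the pullbacks of the smooth tensors $b$, $e_i$ and $k$.

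The terms with $j=1$ in the definition of $\cT$ form a locally finite sum of pseudodifferential operators of order $-2$. The other terms depend on $f$ only through the forms $[\eta_Pf]$, and their sum maps $C^0_{2q}$ boundedly to every $C^{\ell,\alpha}_{2q}$. Hence all iterated commutators of $\cT$ with Lie derivatives along compactly supported vector fields are bounded from $C^{0,\alpha}_{2q}$ to $C^{2,\alpha}_{2q}$. So $\cT_\tau$ is smooth in $\tau$ in this operator norm.

The map $\tau\mapsto u_\tau$ is continuous into $C^{2,\alpha}_{2q}$, because $u\in C^{3,\alpha}_{2q}$. By the implicit function theorem it is smooth near $\tau=0$. Evaluating at the given point, we see that $u$ is smooth near it.
\end{proof}

\subsection{Example: mass carried by a compact set}

\begin{proposition}\label{prop:cone}
Let $E\subset\Sph^{n-1}$ be compact with $\mathscr H^{q-1}(E)>0$. There is an asymptotically hyperbolic metric on $\HH$ with falloff rate $q$, scalar curvature $-n(n-1)$ and future timelike mass, which equals $b$ near each point of $\Sph^{n-1}\setminus E$.
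\end{proposition}

\begin{proof}
By Frostman's lemma \cite[Theorem 8.8]{Mat}, $E$ carries a probability measure $\theta$ that gives mass at most $C\rho^{q-1}$ to balls of radius $\rho$. Let $\gamma_\omega$ be the unit speed ray from $o$ to $\omega$. Let $U$ be the union of these rays over $\omega\in E$. Define $\kappa$ by
\[
\int\langle S,d\kappa\rangle=-\int_E\int_0^\infty e^{-s}\,S(\gamma_\omega',\gamma_\omega')\,ds\,d\theta(\omega).
\]
The rays that meet $B(P)$ have directions in a ball of radius $C/t(P)$. Each of them contributes at most $C/t(P)$. Hence $|\kappa|(B(P))\le Ct(P)^{-q}$.

Along a ray, $e^{-s}(W''-W)=(e^{-s}(W'+W))'$. So \eqref{eq:flux} holds with $\mu_1=0$ and
\[
\mu_0(W)=\int_E\bigl(W(o)+dW(\gamma_\omega'(0))\bigr)\,d\theta(\omega).
\]
For a positive static potential, the integrand is nonnegative and vanishes for at most one $\omega$. Since $\theta$ has no atoms, $[\mu_0]$ is future timelike. Now apply Proposition \ref{prop:nonlinear}, and note that $U_2$ accumulates at infinity only on $E$.
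\end{proof}

\subsection{Example: mass carried by one point}
When $q\le n-2$, a flux can also reach infinity tangentially, along hypersurfaces of revolution.

\begin{proof}[Proof of Theorem \ref{thm:disc}(b)]
If $q>n-2$, then $\sigma_q$ is bounded. In this case we apply Proposition \ref{prop:cone} to $E=\{|x|\ge2C_0\sup\sigma_q\}\cup\{\infty\}$.

Let $q\le n-2$. Given $W=\Psi/y$, let $\bar\Psi(\rho,y)$ be the mean of $\Psi(\rho\omega,y)$ over $\omega\in\Sph^{n-2}$, and set
\[
J=\bar\Psi+\frac{1-\rho^2-y^2}{2\rho}\,\bar\Psi_\rho .
\]
If $W\in\cS$, then $\bar\Psi=c_1+c_2(\rho^2+y^2)$ for some constants, and $J=c_1+c_2=W(o)$.

Let $\bar Y$ be the average over $O(n-1)$ of the tensor $Y=y\,DW$ in \eqref{eq:half}. Use a Euclidean orthonormal frame, in which $\vartheta$ denotes any direction tangent to the spheres. Then
\[
\bar Y_{\rho\rho}=\bar\Psi_{\rho\rho}-\frac{\bar\Psi_y}y,\qquad
\bar Y_{\vartheta\vartheta}=\frac{\bar\Psi_\rho}\rho-\frac{\bar\Psi_y}y,\qquad
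\bar Y_{\rho y}=\bar\Psi_{\rho y}.
\]
Differentiating $J$ gives
\begin{equation}\label{eq:dJ}
dJ=\frac{1-\rho^2-y^2}{2\rho}\Bigl((\bar Y_{\rho\rho}-\bar Y_{\vartheta\vartheta})\,d\rho+\bar Y_{\rho y}\,dy\Bigr)-y\,\bar Y_{\vartheta\vartheta}\,dy .
\end{equation}

Fix $A\ge1$. For $\tau\in[A,2A]$ consider the curve
\[
\Gamma_\tau(L)=(\rho,y)=\bigl((\tau I(L))^{1/\beta},\,e^{-L}\bigr),\qquad L\ge1 .
\]
On it we have $y<1\le\rho$, and so $t\asymp\rho^2/y$. For $W\in C_c^\infty(\HH)$,
\[
-\int_A^{2A}\int_{\Gamma_\tau}dJ\,d\tau=\int_A^{2A}J(\Gamma_\tau(1))\,d\tau=:\mu_0(W).
\]
The distribution $\mu_0$ has compact support, and $[\mu_0]$ is $A$ times evaluation at $o$. By \eqref{eq:dJ} and \eqref{eq:half}, the left side equals $\int\langle DW,d\kappa\rangle$, where $\kappa$ is a tensor-valued measure carried by the rotated curves and
\[
d|\kappa|\le C\,\frac\rho y\,\bigl(|d\rho|+|dy|\bigr)\,d\omega\,d\tau .
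\]

We estimate the $|\kappa|$-measure of a unit ball that contains a point $(\rho\omega,y)$ of $\supp\kappa$, with $y=e^{-L}$. In this estimate the constants may depend on $A$. The ball has Euclidean diameter $O(y)$, and $L$ varies by at most $2$ on it.
\begin{itemize}
\item The variable $\omega$ ranges over a set of measure $O((y/\rho)^{n-2})$.
\item Both coordinates are monotone on $\Gamma_\tau$, so $|d\rho|+|dy|$ integrates to $O(y)$.
\item The parameter $\tau=\rho^\beta/I(L)$ varies by $O(y/\rho+I'(L)/I(L))$. Since $I'$ is nondecreasing, $I'/I\ge1/L\ge y$. So $\tau$ varies by $O(I'/I)=O(y^{q+2-n}\rho^{-\beta})$.
\end{itemize}
The measure of the ball is therefore at most
\[
C\,\frac\rho y\cdot\Bigl(\frac y\rho\Bigr)^{n-2}\cdot y\cdot y^{q+2-n}\rho^{-\beta}=C\Bigl(\frac y{\rho^2}\Bigr)^q\le Ct^{-q}.
\]
Thus $\kappa$ is a $q$-flux with $\mu_1=0$. Let $U$ be the closure of the union of the segments from $o$ to $\supp\kappa$, and let $g$ be given by Proposition \ref{prop:nonlinear}.

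It remains to locate $U_2$. Hyperbolic triangles are $1$-thin, including those with an ideal vertex. So $[o,P]$ lies within distance $1$ of the union of the upward vertical rays from $o$ and from $P$. Let $(x,e^{-L})\in U_2$ with $L$ large. This point lies within distance $3$ of a point $(x',e^{-L'})$ that is vertically above $\supp\kappa$, and which therefore has $|x'|^\beta\ge AI(L')$. We have $L'\ge L-3$ and $|x-x'|\le1$. Also $I(L-3)\ge cI(L)$, where $c>0$ depends only on $n$ and $q$. Hence
\[
|x|\ge(cA)^{1/\beta}\sigma_q(L)-1 .
\]
If $A$ was chosen large, this exceeds $2C_0\sigma_q(L)$. The proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:removable}, (iii)$\Rightarrow$(i)]
Suppose that (i) fails. If $q>n-2$, then $\mathscr H^{q-1}(E)>0$, and we take the metric of Proposition \ref{prop:cone}. If $q\le n-2$, we rotate so that $\infty\in E$ and take the metric of Theorem \ref{thm:disc}(b). As $\sigma_q(L)\to\infty$, it equals $b$ near every point of $\RR^{n-1}$. In both cases the mass is nonzero, so the metric is not isometric to $\HH$, and (iii) fails.
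\end{proof}

\appendix
\section{Rigidity outside star-shaped regions}

The two methods used above are dual to each other. If no positive static potential can be cut off at small cost along a region, then a neighborhood of the region supports a flux.

\begin{theorem}\label{thm:star}
Let $\frac n2<q\le n$, and let $U\subset\HH$ be star-shaped. The following are equivalent.
\begin{enumerate}
\item[(i)] There are a positive $v\in\cS$ and functions $W_j\in C_c^\infty(\HH)$ such that $W_j\to v$ in $L^1_{\mathrm{loc}}$, $W_j\ge-t$ on $U_j$, and
\[
\int_{U_j}t^{-q}\,|\nabla^2W_j-W_jb|\longrightarrow0 .
\]
\item[(ii)] Every asymptotically hyperbolic manifold with falloff rate $q$ and $R_g\ge-n(n-1)$, for which $h$ is supported in some $U_\Lambda$, is isometric to $\HH$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $g$ be as in (ii), with $\Lambda\ge2$. Let $\eta\ge0$ be a smooth function that vanishes on a large ball and equals $1$ near infinity. Then $\cL(\eta h)=\eta\cR_g+f$, where $f\in C^0_{2q}$ is supported in $U_\Lambda$. By Lemma \ref{lem:global}, the tensor $\eta h-\cT f$ is $O(t^{-q})$, is supported in $U_\Lambda$, and satisfies
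\[
\cL(\eta h-\cT f)=\eta\cR_g+\Pi_of .
\]
Testing with $W_j$ and using \eqref{eq:div}, we get $\int W_j(\eta\cR_g+\Pi_of)\to0$. For $j\ge\Lambda$, the function $W_j\eta\cR_g$ is bounded below by the integrable function $-t\eta\cR_g$. Fatou's lemma, along a subsequence that converges almost everywhere, gives
\[
H_\Phi(v)=\int v\,(\eta\cR_g+\Pi_of)\le0 .
\]
The positive mass theorem now yields (ii).

Suppose next that (i) fails. Write $W^-=\max(-W,0)$. We claim that for some integer $\Lambda\ge1$,
\begin{equation}\label{eq:dual}
\int_{B(o)}W\le\Lambda\Bigl(\int_{U_\Lambda}t^{-q}|DW|+\sup_{U_\Lambda}\frac{W^-}t\Bigr)\qquad\text{for all }W\in C_c^\infty(\HH).
\end{equation}
If not, there are $W_j$ with
\[
\int_{B(o)}W_j=1,\qquad\int_{U_j}t^{-q}|DW_j|\le\frac1j,\qquad W_j\ge-\frac tj\ \text{ on }U_j .
\]
Let $v_j\in\cS$ be the orthogonal projection of $W_j$ in $L^2(B(o))$. By \eqref{eq:klein} and the second order Poincar\'e inequality, $W_j-v_j\to0$ in $L^1_{\mathrm{loc}}$. The $W_j$ are bounded in $L^1(B(o))$, so a subsequence of the $v_j$ converges to some $v\in\cS$. This $v$ is nonnegative and nonzero, hence positive. So (i) holds, a contradiction.

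Let $\mathcal Y$ be the space of pairs $(S,\psi)$, where $S$ is a symmetric tensor on $U_\Lambda$ with $t^{-q}S\in L^1$, and $\psi$ is a continuous function on $U_\Lambda$ that tends to zero at infinity. By \eqref{eq:dual}, the linear functional $(DW,W/t)\mapsto\int_{B(o)}W$ is dominated by the sublinear functional
\[
(S,\psi)\mapsto\Lambda\bigl(\|t^{-q}S\|_{L^1}+\sup\psi^-\bigr).
\]
The Hahn--Banach theorem extends it to $\mathcal Y$ with the same bound. The extension is continuous, and it is nonpositive on the pairs $(0,\psi)$ with $\psi\ge0$. It therefore has the form
\[
(S,\psi)\mapsto\int_{U_\Lambda}\langle S,\kappa\rangle-\int\psi\,d\mu,
\]
where $|\kappa|\le\Lambda t^{-q}$ and $\mu$ is a finite nonnegative measure. So $\kappa$ is a $q$-flux supported in $U_\Lambda$, with $\mu_0=\mathbf 1_{B(o)}$ and $\mu_1=\mu/t$. Proposition \ref{prop:nonlinear}, applied to $U_\Lambda$, shows that (ii) fails.
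\end{proof}

\end{document}
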